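# Optimal shape and efficiency of the Brownian Translator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian Translator of Wijns, Eichhorn and Cleuren is a convex object that slides along a line through an ideal gas with different temperatures along and across that line. Its thermodynamics is known as an expansion in the mass ratio and the temperature difference. We treat its Boltzmann-master equation without either expansion and optimise over all convex shapes. Among objects whose perimeter is at most $R$ times their width, the best efficiency falls short of the Carnot value by order $R^{-1/2}$, at every mass ratio and every pair of distinct temperatures. A slender wedge achieves this order. For heavy objects, the slender wedge has both the largest power and the largest efficiency at every speed, which gives the exact power–efficiency frontier. We also find the sharp prefactor of $R^{-1/2}$ for heavy objects, and prove that their figure of merit obeys $ZT\le\frac{\pi}{8}(R-2)$, with equality in the plane only for isosceles triangles.

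## 1. Introduction

The Brownian gyrator [1] shows that one particle coupled to two temperatures can act as an autonomous heat engine. It belongs to the large family of Brownian motors, in which spatial asymmetry rectifies nonequilibrium fluctuations [2]. Their efficiency is usually limited by heat conduction through the moving part [3, 4].

Van den Broeck and coworkers made this loss calculable by deriving the motion of convex objects from their collisions with ideal gases [5, 6]. For linked objects in two separate gases, the leading-order efficiency at maximum power is proportional to the small mass ratio $m/M$ [7]. Cleuren and Eichhorn developed the energetics of such models [8]. Wijns, Eichhorn and Cleuren then introduced the Brownian Translator [9], a single object in a single gas with anisotropic temperature. They obtained its drift, heat flows and Onsager coefficients as expansions in the mass ratio, the load and the anisotropy. They did not determine how efficient it can be, or which shape is best.

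Related optimisation problems have been studied. The shape of a Brownian rotor was optimised numerically for speed [10]. Plakhov and Torres minimised the drag of convex bodies in gases with isotropic thermal motion [11]. A loaded gyrator can reach Carnot efficiency at stall [12], and a cyclically driven one leads to an isoperimetric problem in its space of states [13]. These works do not treat the efficiency of a collisional motor as a function of its shape.

Here we address that problem for the Translator at arbitrary temperatures. Section 2 defines the model and states three theorems. Section 3 shows that each surface element acts as a piston with its own temperature, in parallel with an explicit heat leak. Section 4 derives the theorems from this decomposition, and section 5 concludes. Technical estimates are in the appendices.

## 2. The Translator as a heat engine

We set $k_{\rm B}$, the mass $m$ of a gas particle and the gas density $\rho$ equal to one. A bounded convex object of mass $M$ moves along the $x$-axis with velocity $V$, under a constant force $F$. The gas velocities are Gaussian, with temperature $T_x$ along the axis and $T_y\ne T_x$ in every transverse direction. The dimension $d\ge2$ is arbitrary, and $d=2$ is the case of [9]. We write $T_h$ and $T_c$ for the higher and lower temperature, $\Delta=T_h-T_c$ and $\eta_C=\Delta/T_h$.

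A surface element $dA$ with outward normal $\hat n$ enters only through $s=\hat n\cdot\hat e_x$. We put $c^2=1-s^2$. The surface area $L$, the cross-section $w$ and the *slenderness* $R$ are

$$
L=\int dA,\qquad w=\int_{s>0}s\,dA=\int_{s<0}|s|\,dA,\qquad R=\frac Lw .
$$

In the plane, $L$ is the perimeter and $w$ the width. Since the surface is closed, $\int s\,dA=0$.

A *wedge* has a flat base with $s=1$ and area $w$, and a mantle with $s=-\epsilon$ and area $w/\epsilon$. Its mirror image is also called a wedge. Its slenderness is $R=1+1/\epsilon$. In the plane it is an isosceles triangle, and in three dimensions a circular cone is an example.

Let $u=\vec v\cdot\hat n$ be the normal velocity of an incoming particle and $g=sV-u$. Collisions occur at a rate $g_+=\max(g,0)$ per unit area and follow the elastic rule [6, 9]

$$
\vec v\,'=\vec v+j\hat n,\qquad V'=V-\frac{sj}{M},\qquad j=2\mu g,\qquad \mu=\frac{M}{M+s^2}. \tag{1}
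$$

As in [9], every incoming particle is drawn from the unperturbed gas. The heat flows $Q_x$ and $Q_y$ are the mean rates at which the longitudinal and transverse velocity components of the gas gain kinetic energy.

In the stationary state, let $U=\langle V\rangle$, and let $P=-FU$ be the power delivered. We call the object an *engine* if $P>0$. Its efficiency is $\eta=P/Q_h$, where $Q_h$ is the heat taken from the hot component per unit time.

**Theorem 1 (finite mass).** *Fix $T_x$, $T_y$ and $M_0>0$. There are positive constants $b$, $C$, $R_0$, depending only on these three numbers, such that the following holds for all $M\ge M_0$.*

*(a) Every engine, whatever its shape and load, satisfies*

$$
\eta_C-\eta\ \ge\ b\,\max\{R^{-1/2},\,P/w\}.
$$

*(b) Every wedge with $R\ge R_0$, under a suitable force, satisfies*

$$
\eta_C-\eta\le C R^{-1/2},\qquad P/w\ge bR^{-1/2}.
$$

The supremum of the efficiency is therefore $\eta_C$ at every mass ratio, and the wedge saturates both bounds in (a) up to constants. The bound involving $P$ has the form of the general trade-off in [14], here with a constant that is uniform over shapes.

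We call an object *heavy* when the limit $M\to\infty$ is taken at fixed shape, force and temperatures. In this limit the optimum is explicit. With $Z$ a standard normal variable, $\varphi_0$ its density and $\Phi$ its distribution function, define

$$
\psi(x)=2\,\mathbb E(x+Z)_+^2=2\big[(1+x^2)\Phi(x)+x\varphi_0(x)\big].
$$

**Theorem 2 (exact frontier).** *Let $\tau=T_y/T_x$. For a heavy engine with velocity $U$, put $x=\operatorname{sgn}(\tau-1)\,|U|/\sqrt{T_x}$. Then $\psi(x)$ lies strictly between $1$ and $\tau$, and*

$$
P\le P_*(x)=w\,T_x^{3/2}\,x\,[\tau-\psi(x)],\qquad
\eta\le\eta_*(x)=1-\min\Big\{\frac{\psi(x)}{\tau},\frac{\tau}{\psi(x)}\Big\}. \tag{2}
$$

*For each such $x$, wedges attain both bounds simultaneously as $\epsilon\to0$. They move base first if $T_y>T_x$, and apex first if $T_x>T_y$.*

The last theorem concerns finite slenderness. Linear response is described by the figure of merit $ZT=L_{12}^2/(L_{11}L_{22}-L_{12}^2)$, built from the Onsager coefficients [15].

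**Theorem 3 (given slenderness).** *(a) In linear response, every heavy object satisfies*

$$
ZT\le\frac{\pi}{8}\Big(\frac Lw-2\Big), \tag{3}
$$

*with equality only for wedges, all of which attain it.*

*(b) At arbitrary temperatures, the supremum of the efficiency over heavy engines of slenderness at most $R$ is*

$$
\eta_C\left[1-\left(\sqrt{\frac{32}{\pi}}\;\frac{T_c}{T_x^{3/4}T_y^{1/4}}+o(1)\right)R^{-1/2}\right],\qquad R\to\infty. \tag{4}
$$

*Wedges attain this asymptotic value.*

The mechanism is simple. The mantle of a slender wedge feels the transverse pressure $T_y$, almost independently of the speed. Its friction and its heat leak are both of order $\epsilon w$. The base is a piston that couples only to the longitudinal motion. The pressure difference thus does work with almost no heat conduction.

## 3. Theoretical description

Throughout, $b$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $T_x$, $T_y$ and $M_0$.

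The function $\psi$ is increasing and convex, with $\psi(0)=1$, $\psi'(0)=k:=\sqrt{8/\pi}$ and $\psi''=4\Phi$. It is also log-concave, being a convolution of log-concave functions. Hence

$$
\psi(x)\ge1+x+x^2,\qquad \psi(-x)\le e^{-kx}\le\frac1{1+x}\qquad(x\ge0). \tag{5}
$$

### 3.1. Pressure and heat

On a given surface element, $u$ has a centred Gaussian density $\varphi$ with variance

$$
T=s^2T_x+c^2T_y .
$$

The Boltzmann-master equation of [9] is the forward equation of the generator

$$
\mathcal L\chi(V)=\frac FM\,\frac{d\chi}{dV}+\int dA\int du\,\varphi(u)\,g_+\,[\chi(V')-\chi(V)]. \tag{6}
$$

Appendix A shows that there is a unique stationary distribution $f$, with all moments finite. Brackets denote averages over $V\sim f$ and, independently, $u\sim\varphi$.

We abbreviate

$$
a=sV,\qquad \alpha=1-\mu\le\frac{s^2}{M},\qquad \lambda=\frac{s^2T_x}{T},\qquad m_n=\int du\,\varphi(u)\,g_+^n .
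$$

Gaussian integration by parts gives $\int du\,\varphi\,u\,g_+^2=-2Tm_1$, and hence $m_3=am_2+2Tm_1$. A collision gives the gas a momentum $j$ and an energy $ju+j^2/2$. The pressure and the energy flux into the gas are therefore

$$
p=2\mu m_2=\mu T\psi(a/\sqrt T),\qquad
q=2\mu^2m_3-4\mu Tm_1=\mu ap-4\mu\alpha Tm_1. \tag{7}
$$

Stationarity of $\langle V\rangle$ and $\langle V^2\rangle$ reads

$$
F=\int s\langle p\rangle\,dA,\qquad P=-\int\langle q\rangle\,dA. \tag{8}
$$

The longitudinal component gains the energy $jsv_x+s^2j^2/2$. Given $u$, the mean of $v_x$ is $sT_xu/T$. The conditional mean gain is thus $\lambda(ju+j^2/2)+(s^2-\lambda)j^2/2$. It follows that $Q_x=\int\langle q_x\rangle dA$ and $Q_y=\int\langle q_y\rangle dA$, where

$$
q_x=\lambda q+2\mu^2(s^2-\lambda)m_3,\qquad q_y=q-q_x,\qquad
s^2-\lambda=\frac{s^2c^2(T_y-T_x)}{T}. \tag{9}
$$

### 3.2. Entropy production

Since $\lambda/T_x+(1-\lambda)/T_y=1/T$, the entropy production $\Sigma=Q_x/T_x+Q_y/T_y$ splits exactly as

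$$
\Sigma=\Sigma_0+\Lambda,\qquad
\Sigma_0=\int\frac{\langle q\rangle}{T}\,dA,\qquad
\Lambda=\frac{2\Delta^2}{T_xT_y}\int\frac{s^2c^2\mu^2\langle m_3\rangle}{T}\,dA. \tag{10}
$$

Here $\Sigma_0$ is the entropy production of a set of linked pistons at temperatures $T(s)$. The term $\Lambda\ge0$ is a direct leak between the velocity components.

To control $\Sigma_0$ we use partial entropy productions and the Cauchy–Schwarz inequality, following the method of Shiraishi, Saito and Tasaki [14]. An engine has $F\neq0$, and then $f$ has a density (Appendix A). Put $G=f(V)\varphi(u)$ and $G'=f(V')\varphi(u')$, and define

$$
\sigma(s)=\iint g_+\Big[G\ln\frac G{G'}-G+G'\Big]dV\,du,\qquad
S(s)=\iint g_+G\ln\frac{f(V)}{f(V')}\,dV\,du .
$$

The map $(V,u)\mapsto(V',u')$ is an area-preserving involution that reverses $g$. For any function $\chi(V,u)$ invariant under this map, we therefore have

$$
\iint g_+\chi\,(G-G')=\langle g\chi\rangle,\qquad \iint g_+\chi^2(G+G')=\langle|g|\chi^2\rangle .
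$$

Taking $\chi=1$, and using $\ln[\varphi(u)/\varphi(u')]=(u'^2-u^2)/2T$, gives

$$
\sigma=S+\frac{\langle q\rangle}T-sU. \tag{11}
$$

The Shannon entropy is stationary, so $\int S\,dA=0$ (Appendix A). Hence $\Sigma_0=\int\sigma\,dA$.

The bracket in the definition of $\sigma$ is at least $(\sqrt G-\sqrt{G'})^2$. Thus $\sigma\ge0$, and Cauchy–Schwarz gives, for invariant $\chi$,

$$
\langle g\chi\rangle^2\le2\sigma\,\langle|g|\chi^2\rangle. \tag{12}
$$

Finally, energy conservation gives $T_c\Sigma=\eta_CQ_h-P$. An engine therefore has $Q_h>0$ and

$$
\eta=\frac{\eta_C}{1+T_c\Sigma/P}. \tag{13}
$$

### 3.3. A geometric inequality

Three integrals measure the friction, the leak and the asymmetry of the object:

$$
N=\int s^2dA,\qquad K=\int s^2c^2dA,\qquad D=\Big|\int s^3dA\Big|=\Big|\int sc^2dA\Big| .
$$

They satisfy $D\le N\le2w$. Let $\nu_\pm$ be the probability measures $|s|\,dA/w$ on the two sides $\pm s>0$. Write $\mathbb E_\pm$ for the corresponding averages, and $t=|s|$.

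**Lemma.** *Every convex object satisfies*

$$
D^2\le(R-2)\,NK. \tag{14}
$$

*If $D>0$, equality holds exactly for wedges.*

*Proof.* We may assume $\int s^3dA>0$. Then $D/w=\mathbb E_+t^2-\mathbb E_-t^2\le\mathbb E_+t-\mathbb E_-t^2$, while $N/w=\mathbb E_+t+\mathbb E_-t$. The function $y\mapsto(y-\mathbb E_-t^2)^2/(y+\mathbb E_-t)$ increases for $y\ge\mathbb E_-t^2$. Since $\mathbb E_+t\le1$,

$$
\frac{D^2}{wN}\le\frac{[\mathbb E_-(1-t^2)]^2}{1+\mathbb E_-t}.
$$

Write $1-t^2$ as the product of the decreasing function $(1-t)\sqrt{1+t}$ and the increasing function $\sqrt{1+t}$. Chebyshev's covariance inequality, followed by Cauchy–Schwarz on each factor, gives

$$
[\mathbb E_-(1-t^2)]^2\le\mathbb E_-[t(1-t^2)]\;\mathbb E_-\Big[\frac{1-t}t\Big]\;(1+\mathbb E_-t).
$$

The first factor is at most $K/w$ and the second is at most $R-2$. This proves (14).

Equality requires $t=1$ on the positive side, constant $t$ on the negative side, and no area with $s=0$. Conversely, a wedge has $D=w(1-\epsilon^2)$, $N=w(1+\epsilon)$ and $K=w\epsilon(1-\epsilon^2)$, which gives equality. ∎

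## 4. Energetics and thermodynamics

### 4.1. Bounds at finite mass

We prove Theorem 1(a). The distribution $f$ is not known, so all estimates must be uniform in the shape and the load.

*Step 1: the mean speed of an engine is bounded.* We claim that, for all $V$ and $s$,

$$
q-T_ya\ge s^2(b|V|-C). \tag{15}
$$

We use (5), (7), $m_1\le\sqrt T+a_+$ and $|\mu^2T-T_y|\le Cs^2$. For $a\ge0$,

$$
q-T_ya\ge(\mu^2T-T_y)a+\mu^2\sqrt T\,a^2-Cs^2(1+a)\ge s^2(bV^2-C|V|-C),
$$

which implies (15). For $a<0$, put $y=|a|/\sqrt T$. Then

$$
q-T_ya\ge|a|\,\frac{T_y\,y-s^2\Delta}{1+y}-Cs^2 .
$$

If $|V|\ge\max(1,2\Delta\sqrt{T_h}/T_y)$, the fraction is at least $T_y\,y/[2(1+y)]\ge b|s|$. For smaller $|V|$ the whole expression is at least $-Cs^2$. This proves (15).

Integrating (15), with (8) and $\int s\,dA=0$, gives $-P\ge N(b\langle|V|\rangle-C)$. Every engine therefore satisfies

$$
\langle|V|\rangle\le C,\qquad P\le Cw. \tag{16}
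$$

*Step 2: lower bounds on the dissipation.* Equation (12) with $\chi=1$, together with (16), gives $s^2U^2\le C\sigma$. By Markov's inequality, $|V|\le C$ with probability at least $1/2$, so $\langle m_3\rangle\ge b$ on every surface element. Hence

$$
NU^2\le C\Sigma_0,\qquad K\le\int s^2c^2(1+\langle m_3\rangle)\,dA\le C\Lambda. \tag{17}
$$

*Step 3: an upper bound on the power.* Let $e=\langle q\rangle/T-sU$, which equals $\sigma-S$ by (11). From (8) and (10),

$$
P+T_x\Sigma_0=(T_x-T_y)\int c^2(sU+e)\,dA. \tag{18}
$$

We claim that

$$
-Cs^2\le e\le\sigma+Cs^2(1+\langle m_3\rangle). \tag{19}
$$

For the lower bound, (7) and $a\psi(a/\sqrt T)\ge a$ give $q/T-a\ge-(1-\mu^2)|a|-4\alpha m_1$. Its average is at least $-Cs^2$ by (16).

For the upper bound, suppose first that $\alpha>1/4$. Then $s^2>M_0/3$, and $e\le2\langle m_3\rangle/T+|U|$ suffices. If $\alpha\le1/4$, we use

$$
S\ge\iint g_+\varphi(u)\,[f(V)-f(V')]\,dV\,du .
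$$

In the second term we change to the variables $(V',g)$. The Jacobian is one, and $u=sV'-(1-2\alpha)g$. That term therefore equals $(1-2\alpha)^{-2}\langle m_1\rangle$, so

$$
S\ge-\big[(1-2\alpha)^{-2}-1\big]\langle m_1\rangle\ge-Cs^2 .
$$

This proves (19). Inserting (17) and (19) in (18) yields

$$
P\le C\,(D|U|+\Sigma). \tag{20}
$$

*Step 4: geometry.* By (14) and (17), $D|U|\le\sqrt{R\,K\,NU^2}\le C\sqrt R\,\Sigma$. Hence $P\le C\sqrt R\,\Sigma$.

Also $D|U|\le\sqrt{2w\,NU^2}\le C\sqrt{w\Sigma}$. It follows that $P\le C\sqrt{w\Sigma}$, from (20) if $\Sigma\le w$ and from (16) otherwise. Together,

$$
\Sigma/P\ge b\max\{R^{-1/2},P/w\}.
$$

The right-hand side is bounded, so (13) gives Theorem 1(a). ∎

### 4.2. The wedge at finite mass

We prove Theorem 1(b). Take $w=1$, a base with $s=1$, and the force

$$
F=T_x-T_y+\delta,\qquad \delta=B\sqrt\epsilon\,\operatorname{sgn}(T_y-T_x).
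$$

The constant $B$ is fixed below. We take $\epsilon$ small enough that $|\delta|\le\frac12\min(T_x,\Delta)$. Appendix A shows that $\langle|V|^3\rangle\le C$, uniformly in $\epsilon$, $\delta$ and $M\ge M_0$.

On the mantle, (7) then gives $\langle p\rangle=T_y+O(\epsilon)$ and $\langle q\rangle=-\epsilon T_yU+O(\epsilon^2)$. The mantle has area $1/\epsilon$, so the balance laws (8) determine the values on the base:

$$
\langle p\rangle=T_x+\delta+O(\epsilon),\qquad\langle q\rangle=(T_x+\delta)U+O(\epsilon).
$$

Since $\Lambda=O(\epsilon)$, equation (10) becomes

$$
\Sigma=\delta U/T_x+O(\epsilon). \tag{21}
$$

It remains to show that the object moves fast enough in the right direction. On the base, $2g_+^2=g^2+g|g|$ and $\langle g^2\rangle=T_x+\langle V^2\rangle$. Hence

$$
\langle p\rangle-T_x=\langle g\chi\rangle,\qquad\chi=\mu|g|+\mu V+\alpha u .
$$

The function $\chi$ is a collision invariant, because $\mu V+\alpha u$ is the centre-of-mass velocity of the colliding pair. By (12) and the moment bound, $(\langle p\rangle-T_x)^2\le C\Sigma$. With (21) this gives

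$$
\delta^2\le C_1\,\delta U+C_2\,\epsilon,
$$

where $C_1$ and $C_2$ do not depend on $B$.

Choose $B^2=2C_2$. Then $U$ has the sign of $\delta$, and $|U|\ge b\sqrt\epsilon$. Consequently

$$
P=(T_y-T_x-\delta)U\ge\tfrac12\Delta|U|\ge b\sqrt\epsilon,\qquad
\frac\Sigma P\le C\Big(|\delta|+\frac{\epsilon}{|U|}\Big)\le C\sqrt\epsilon .
$$

Equation (13) and $R=1+1/\epsilon$ complete the proof. ∎

### 4.3. The frontier for heavy objects

For a heavy object, $f$ concentrates at $U$ (Appendix A). All formulas of section 3.1 then hold with $\mu=1$ and $a=sU$. In particular, $q=ap$ and

$$
q_x=\lambda ap+2(s^2-\lambda)m_3=s^2ap+4(s^2-\lambda)Tm_1. \tag{22}
$$

By reflection we may take $U>0$. We call $s>0$ the front and $s<0$ the back, and put $\psi_\pm=\psi(\pm U/\sqrt{T_x})$. Thus $\psi_-<1<\psi_+$.

*Power.* The function $y\mapsto\psi(\pm\sqrt y)$ has derivative $\pm2\,\mathbb E(Z/\sqrt y\pm1)_+$, and this expectation decreases with $y$. The function is therefore concave for the upper sign and convex for the lower sign. Since $a^2/T=\lambda U^2/T_x$ with $0\le\lambda\le1$,

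$$
\begin{aligned}
\text{front:}\quad&p\ge T(\lambda\psi_++1-\lambda)=s^2T_x\psi_++c^2T_y,\\
\text{back:}\quad&p\le T(\lambda\psi_-+1-\lambda)=s^2T_x\psi_-+c^2T_y .
\end{aligned} \tag{23}
$$

As $P=wU(\mathbb E_-p-\mathbb E_+p)$, we obtain

$$
P\le wUT_x\big[(\tau-\psi_+)\,\mathbb E_+s^2+(\psi_--\tau)\,\mathbb E_-s^2\big].
$$

If $\tau>1$, the second term is negative. An engine then needs $\psi_+<\tau$, and $P\le wUT_x(\tau-\psi_+)$. If $\tau<1$, the first term is negative. An engine then needs $\psi_->\tau$, and $P\le wUT_x(\psi_--\tau)$. This is the first bound in (2).

*Efficiency for $T_y>T_x$.* Put $\kappa=1-\eta_*=\psi_+/\tau$, so that $T_x<\kappa T_y=T_x\psi_+$. Here $s^2\ge\lambda$, and (22) gives both $q_y\le c^2ap$ and $q_y\le(1-\lambda)ap$. We use the first inequality on the front and the second on the back:

$$
P-\eta_*Q_h=\int(\eta_*q_y-ap)\,dA\le-\int_{\rm front}ap\,(s^2+\kappa c^2)\,dA-\int_{\rm back}ap\,[\lambda+\kappa(1-\lambda)]\,dA .
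$$

On the front, (23) and Cauchy–Schwarz give

$$
p\,(s^2+\kappa c^2)\ge T_y(\kappa s^2+c^2)(s^2+\kappa c^2)\ge\kappa T_y .
$$

On the back, $p\le T$, so

$$
p\,[\lambda+\kappa(1-\lambda)]\le s^2T_x+\kappa c^2T_y\le\kappa T_y .
$$

Since $a>0$ on the front and $a<0$ on the back, $P-\eta_*Q_h\le-\kappa T_y\int a\,dA=0$.

*Efficiency for $T_x>T_y$.* Put $\kappa=1-\eta_*=\tau/\psi_-$, so that $\kappa T_x>T_y$. Now $s^2\le\lambda$, so $q_x\le\lambda ap$ and

$$
P-\eta_*Q_h\le-\int ap\,(\kappa\lambda+1-\lambda)\,dA .
$$

On the front, $p\ge T$, so $p(\kappa\lambda+1-\lambda)\ge\kappa s^2T_x+c^2T_y\ge T_y$. On the back, (23) gives

$$
p(\kappa\lambda+1-\lambda)\le T(\lambda\psi_-+1-\lambda)(\kappa\lambda+1-\lambda)\le T(\kappa\lambda\psi_-+1-\lambda)=T_y .
$$

The second inequality holds because the difference of its two sides is $T\lambda(1-\lambda)(1-\kappa)(1-\psi_-)\ge0$. Hence $P-\eta_*Q_h\le-T_y\int a\,dA=0$.

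*Attainment.* Any speed $U$ can be selected by choosing $F$ according to (8). On the mantle of a wedge, $p=T_y+O(\epsilon)$ and $q_x=O(\epsilon^2)$. On the base, $q_y=0$.

For $\tau>1$, with the base in front, $P\to wU(T_y-T_x\psi_+)$ and $Q_h\to wUT_y$. For $\tau<1$, with the base at the back, $P\to wU(T_x\psi_--T_y)$ and $Q_h\to wUT_x\psi_-$. These limits saturate (2), which proves Theorem 2. ∎

The function $P_*$ is strictly concave for $\tau>1$ and strictly log-concave for $\tau<1$. Its unique maximiser $x_0$ solves

$$
\psi(x_0)+x_0\psi'(x_0)=\tau .
$$

Since $\eta_*$ decreases with $|x|$, the curve $(\eta_*(x),P_*(x))$, with $x$ between $0$ and $x_0$, is the power–efficiency frontier over all convex shapes and loads at fixed cross-section.

Inserting $\psi=1+kx+x^2+O(x^3)$ gives the efficiency at maximum power near equilibrium:

$$
\eta_*(x_0)=\frac{\eta_C}2+O(\eta_C^3)+\eta_C^2\times
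\begin{cases}\pi/64,&T_y>T_x,\\[2pt] 1/4-\pi/64,&T_x>T_y.\end{cases}
$$

The leading term is the tight-coupling value [16]. The two quadratic coefficients lie on either side of the Curzon–Ahlborn value $1/8$ [17].

Far from equilibrium the two cases differ more strongly. As $\tau\to\infty$, we have $\psi(x_0)\sim2x_0^2$, and $\eta_*(x_0)\to2/3$. For $\tau<1$, log-concavity gives $k|x_0|\le|x_0|\psi'(x_0)/\psi(x_0)<1$. Thus $x_0$ stays bounded, and $\eta_*(x_0)\to1$ as $\tau\to0$.

### 4.4. Heavy objects of given slenderness

For small $U$, at arbitrary temperatures, (10) gives

$$
\Sigma=k\Big[\Gamma U^2+\frac{\Delta^2H}{T_xT_y}\Big]\big(1+O(|U|)\big),\qquad
\Gamma=\int\frac{s^2}{\sqrt T}\,dA,\qquad H=\int s^2c^2\sqrt T\,dA. \tag{24}
$$

The error is uniform in the shape. In linear response about a common temperature $T_0$, and for motion in the working direction, (8) and (24) reduce to

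$$
P=\Delta D|U|-k\sqrt{T_0}\,NU^2,\qquad
T_0\Sigma=k\sqrt{T_0}\,NU^2+\frac{k\Delta^2K}{\sqrt{T_0}} .
$$

These expressions are equivalent to the lowest-order Onsager coefficients of [9]. Maximising $P/T_0\Sigma$ over $U$ and using (13) gives

$$
\frac{\eta_{\max}}{\eta_C}=\frac{\sqrt{1+ZT}-1}{\sqrt{1+ZT}+1},\qquad ZT=\frac\pi8\,\frac{D^2}{NK},
$$

where $ZT=0$ if $D=0$. Theorem 3(a) now follows from the lemma. Part (b) is proved in Appendix B.

As an example, the kite used for the load curves in [9] has $|s|=1/\sqrt2$ on one side and $1/\sqrt5$ on the other. The formula gives $ZT\approx0.043$ and $\eta_{\max}\approx0.011\,\eta_C$. The triangle with the same width and perimeter has $ZT\approx0.65$ and $\eta_{\max}\approx0.12\,\eta_C$.

## 5. Conclusion

The Brownian Translator can come arbitrarily close to Carnot efficiency at any mass ratio and any temperature difference. The price is geometric: a deficit $\eta_C-\eta$ requires a slenderness of order $(\eta_C-\eta)^{-2}$, and a wedge needs no more. For heavy objects, (2) gives the exact power–efficiency frontier, while (3) and (4) give sharp limits at prescribed slenderness.

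These statements concern the Boltzmann-master equation of [9]. They neglect recollisions and treat the anisotropic gas as a given reservoir. At finite mass we have found the optimal orders but not the optimal constants. Whether (3) remains valid at every finite mass is left open.

## Appendix A. The stationary state

**Existence and moments.** In this paragraph, constants may depend on the shape, $M$ and $F$. As $|V|\to\infty$, surface elements with $sV>0$ contribute

$$
|V|^{2n+1}\Big\{\int_{sV>0}|s|\,\big[(1-2\alpha)^{2n}-1\big]\,dA+o(1)\Big\}
$$

to $\mathcal LV^{2n}$. The integral is negative because $0<\alpha<1$. The other elements and the force contribute $O(|V|^{2n-1})$. Hence $\mathcal LV^{2n}\le C-b|V|^{2n+1}$.

Both signs of $s$ occur, so the jump kernel has a positive, lower semicontinuous density for all nonzero jumps. Compact sets are therefore petite. The Foster–Lyapunov criterion [18] states that such a process is non-explosive and has a unique stationary law if $\mathcal LW\le C-\Psi$ with $W,\Psi\ge0$ tending to infinity, and that $\langle\Psi\rangle$ is then finite. All moments are thus finite, and $\langle\mathcal L\chi\rangle=0$ for every polynomial $\chi$.

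**Entropy balance.** Let $F\ne0$, and discard the elements with $s=0$, which do not change $V$. The stationary equation is

$$
(F/M)\,\partial_Vf=I-rf,
$$

where $I$ is the gain term and $r(V)\le C(1+|V|)$ is the collision rate. The right-hand side is a finite measure, so $f$ has a bounded density. Both terms on the right are then integrable functions. Hence $f$ is absolutely continuous and vanishes at infinity.

Multiply the equation by $\max(\ln f,-n)$ and integrate. The left-hand side gives zero. Boundedness of $f$ and its finite moments imply $\int rf\,|\ln f|\,dV<\infty$. Monotone convergence as $n\to\infty$ now gives $\int I\ln f=\int rf\ln f$, with both integrals absolutely convergent. This is $\int S\,dA=0$.

**Heavy limit.** Fix the shape and $F$, on which the constants may again depend. The function $\mathcal F(V)=\int sT\psi(sV/\sqrt T)\,dA$ satisfies $\mathcal F'(V)\ge b(1+|V|)$. Hence $\mathcal F(U_\infty)=F$ has exactly one solution. With $y=V-U_\infty$, expanding the fourth power in (6) gives

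$$
M\mathcal Ly^4=-4y^3[\mathcal F(V)-F]+O\Big(\frac{1+|y|^5}M\Big)\le-b(y^4+|y|^5)+\frac CM(1+|y|^5).
$$

Averaging yields $\langle y^4\rangle=O(1/M)$. The functions $p$, $q$ and $q_x$ grow at most cubically in $V$. Their averages therefore converge to their values at $V=U_\infty$ and $\mu=1$.

**Uniform bound for the wedge.** Take the wedge and force of section 4.2, with $M\ge M_0$. Constants now depend only on $T_x$, $T_y$ and $M_0$. The force contributes $4FV^3$ to $M\mathcal LV^4$.

On the base, $V'=V-2\alpha g$. Its contribution is $O(1)$ for $V\le0$. For $V\ge0$ it equals

$$
-M[1-(1-2\alpha)^4]V^5+O(1+V^4),\qquad M[1-(1-2\alpha)^4]\ge4\mu^2\ge b .
$$

On the mantle, $V'=V+2\mu\epsilon g/M$. Its contribution is

$$
4V^3p+O(1+V^2+\epsilon^4|V|^5).
$$

For $V\ge0$, the mantle has $p\le T_h$, and the base dominates when $\epsilon$ is small. For $V<0$, (5) gives $p\ge\mu(T+\epsilon^2V^2)$ on the mantle. Since $F+T_y\ge T_x/2$, we get $F+p\ge T_x/4+\mu\epsilon^2V^2$ for small $\epsilon$. The resulting term $-4\mu\epsilon^2|V|^5$ absorbs the error of order $\epsilon^4|V|^5$.

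In both cases $M\mathcal LV^4\le C-b|V|^3$. Averaging gives $\langle|V|^3\rangle\le C$.

## Appendix B. The sharp prefactor

We prove Theorem 3(b), taking $w=1$. By (13), we must show that the infimum of $\sqrt R\,\Sigma/P$ tends to $2k\,T_x^{-3/4}T_y^{-1/4}$.

**Lower bound.** Consider a sequence of heavy engines of slenderness at most $R\to\infty$, along which $\sqrt R\,\Sigma/P$ is bounded. Since $ap\ge aT$, we have $P\le\Delta D|U|\le\Delta N|U|$. By (5),

$$
\Sigma_0=\int a\,[\psi(a/\sqrt T)-1]\,dA\ge bN|U|\min(|U|,1).
$$

It follows that $U\to0$. Equation (24) and the inequality of arithmetic and geometric means give

$$
\frac\Sigma P\ge(1-o(1))\,\frac{2k}{D}\sqrt{\frac{\Gamma H}{T_xT_y}}. \tag{25}
$$

In particular $NK/D^2\to0$. Since $D\le N$, this implies $K=o(D)$.

Orient the objects so that $\int s^3dA>0$, and fix a small $h>0$. Define

$$
X=\nu_+(t>1-h),\qquad Y=\nu_+(t<h)+\nu_-(t<h).
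$$

We have $D\le\mathbb E_+t^2$, $D\le\mathbb E_-c^2$ and $K=\mathbb E_+[tc^2]+\mathbb E_-[tc^2]$. Moreover, $c^2\ge h$ when $t\le1-h$. Therefore

$$
D\le X+\frac Kh,\qquad D\le\nu_-(t<h)+\frac Kh,\qquad\nu_+(h\le t\le1-h)\le\frac K{h^2}.
$$

Put $D'=D-2K/h^2=(1-o(1))D$. Then $D'\le X\le1$ and $Y\ge1-X+D'\ge D'$. Since $X(1-X+D')-D'=(X-D')(1-X)\ge0$, we obtain $XY^2\ge D'^2$.

By the definition of $\Gamma$ and $H$, and by Cauchy–Schwarz,

$$
\Gamma\ge(1-Ch)\frac X{\sqrt{T_x}},\qquad
H\ge(1-Ch)\sqrt{T_y}\int_{|s|<h}s^2dA\ge(1-Ch)\sqrt{T_y}\,\frac{Y^2}R .
$$

Thus $R\,\Gamma H/D^2\ge(1-Ch)^2(1-o(1))\sqrt{T_y/T_x}$. Inserting this in (25) and letting $h\to0$ gives the lower bound.

**Attainment.** As $\epsilon\to0$, a wedge has $\Gamma\to T_x^{-1/2}$, $H\sim\epsilon\sqrt{T_y}$ and $D\to1$. Choose the load so that the wedge moves in its working direction with $\Gamma U^2=\Delta^2H/(T_xT_y)$. Then $U=O(\sqrt\epsilon)$ and $P\sim\Delta|U|$. Equation (24) gives

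$$
\Sigma/P\sim2k\,T_x^{-3/4}T_y^{-1/4}\sqrt\epsilon .
$$

Since $\epsilon\sim1/R$ and $2k=\sqrt{32/\pi}$, this proves (4). ∎
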